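\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{propn}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[lemma]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CC}{\widehat{\mathbb{C}}}
\newcommand{\util}{\tilde u}
\newcommand{\jtil}{\tilde J}
\newcommand{\wind}{\operatorname{wind}}

\begin{document}

\title[Global sections from Gromov's fibration]{Disk-like global surfaces of section\\ from Gromov's fibration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Hryniewicz, the closed orbits that bound disk-like global surfaces of section on a non-degenerate strictly convex energy level in $\R^4$ are exactly the unknotted ones with self-linking number $-1$. We give a short proof. The cylinder over the orbit is completed to a fiber of Gromov's fibration of $S^2\times S^2$. Stretching the neck turns the other fibers into planes transverse to the flow, one through each point off the orbit. Averaging an angular coordinate along the flow then gives an open book. The proof uses no Bishop disks, no Fredholm theory for punctured curves and no generic choices.
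\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Our purpose is to give a short proof of Hryniewicz's description of the periodic orbits that span disk-like global surfaces of section on strictly convex energy levels.

\begin{defn}
A compact surface $\Sigma$ embedded in a $3$-manifold is a global surface of section for a flow if $\partial\Sigma$ is a union of periodic orbits, the flow is transverse to $\Sigma\setminus\partial\Sigma$, and every other trajectory meets $\Sigma$ at arbitrarily large positive and negative times.
\end{defn}

On $\R^4=\C^2$, with coordinates $z_k=x_k+iy_k$, set
\[
 \lambda_0=\tfrac12\sum_{k=1}^2(x_k\,dy_k-y_k\,dx_k),\qquad \omega_0=d\lambda_0 .
\]
Let $S$ be the boundary of a bounded, smooth, strictly convex domain, which we may assume contains the origin. Up to parametrization, the Hamiltonian trajectories on $S$ are those of the Reeb field $R$ of the contact form $\lambda=\lambda_0|_S$, defined by $i_Rd\lambda=0$ and $\lambda(R)=1$. We call $S$, or $\lambda$, \emph{non-degenerate} if no periodic orbit, simply or multiply covered, has $1$ as an eigenvalue of its linearized return map on $\xi=\ker\lambda$. The \emph{self-linking number} $sl(P)$ of a simply covered orbit $P$ is its linking number with its push-off along a non-vanishing global section of $\xi$.

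Hofer, Wysocki and Zehnder~\cite{convex} proved that some periodic orbit on $S$ bounds a disk-like global surface of section. The main result of~\cite{fast} says which ones do.

\begin{theorem}[Hryniewicz {\cite[Theorem~1.5]{fast}}]\label{thmA}
Let $S\subset\R^4$ be the non-degenerate boundary of a bounded, smooth, strictly convex domain. A periodic Hamiltonian orbit $P\subset S$ bounds a disk-like global surface of section if and only if it is unknotted and $sl(P)=-1$.
\end{theorem}

Radial projection identifies $\lambda_0|_S$ with a form $f\lambda_0$ on the unit sphere $S^3$, where $f>0$. Such a form is \emph{dynamically convex} if every periodic orbit $\gamma$ has Conley--Zehnder index $\mu_{CZ}(\gamma)\geq3$ in a global frame of $\xi$. Strict convexity implies dynamical convexity \cite[Theorem~3.4]{convex}. Sufficiency in Theorem~\ref{thmA} is therefore contained in the following statement.

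\begin{theorem}\label{openbook}
Let $\lambda=f\lambda_0$ be a non-degenerate, dynamically convex contact form on $S^3$, and let $P$ be a simply covered, unknotted periodic Reeb orbit with $sl(P)=-1$. Then there is a smooth fibration $S^3\setminus P\to S^1$ whose fibers are the interiors of embedded disks bounded by $P$. Each of these disks is a global surface of section with bounded return time.
\end{theorem}

Hryniewicz also deduces Theorem~\ref{thmA} from an open book theorem \cite[Theorem~1.11]{fast}. That statement is made on a closed tight contact manifold, which turns out to be $S^3$, and it presents the pages as a family of holomorphic planes. Theorem~\ref{thmA} needs neither refinement, and we do not reprove them.

The proof in~\cite{fast} extends the work of Hofer, Wysocki and Zehnder~\cite{char2} on orbits of index $3$. It extracts one ``fast'' plane from a Bishop family with specially prepared boundary conditions, develops a compactness theory and a weighted Fredholm theory for such planes, and assembles them into a circle of pages. This method was extended to other tight forms in~\cite{HS} and to degenerate forms in~\cite{systems}. Hryniewicz, Salom\~ao and Wysocki~\cite{HSW} replace the Bishop family by a family of curves in a cobordism, and Abbondandolo, Edtmair and Kang~\cite{AEK} work with moduli spaces of fast planes in a filling. All these arguments deform punctured curves.

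We never deform a punctured curve. Our planes are limits of Gromov's closed spheres, and we do not need them to be embedded, mutually disjoint, or to vary continuously. Besides Gromov's theorem we quote Eliashberg's classification of transverse unknots, the basic asymptotics of finite-energy curves, and the SFT compactness theorem (which~\cite{fast} chose to avoid). None of these concerns global surfaces of section or fast planes.

Several ideas are borrowed. Stretching Gromov's spheres along a star-shaped hypersurface goes back to~\cite{fols}, and the fibration of $S^2\times S^2$ is stretched along Lagrangian tori in~\cite{DGI}. The cylinder over a prescribed orbit is kept holomorphic in~\cite{HSW}. The winding count in Lemma~\ref{winding} is that of \cite[Section~4]{fast}. Section~\ref{books} is an instance of Schwartzman--Fried--Sullivan theory \cite{schwartzman,fried,sullivan,SFS}, which was combined with fast planes in~\cite{HSS}; we prove the case we need. What appears to be new is the argument of Section~\ref{existence}, which forces the stretched spheres to break along the given orbit $P$.

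\medskip
\noindent\textbf{Organization of the article.} Section~\ref{outline} proves necessity and splits Theorem~\ref{openbook} into two statements. Section~\ref{facts} fixes the setting and states the quoted results on holomorphic curves. Sections~\ref{compactness} and~\ref{existence} produce the planes, and Section~\ref{books} produces the open book.

\section{Outline of main arguments}\label{outline}

From now on $\lambda=f\lambda_0$ is a contact form on $S^3$, with Reeb flow $\phi^t$. We orient $S^3$ by $\lambda\wedge d\lambda$, the bundle $\xi$ by $d\lambda$, and periodic orbits by the flow. Let $\pi:TS^3\to\xi$ be the projection along $R$. The vector field $Z=(-\bar z_2,\bar z_1)$ is a non-vanishing section of $\xi$. For a non-vanishing section $e$ of $\xi$ along a loop, $\wind(e)$ is its winding number relative to $Z$.

\subsection{Proof of necessity}
This is the computation of \cite[Proposition~2.1]{fast}.

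\begin{propn}\label{necessity}
If a periodic orbit $P$ bounds an embedded disk $D$ whose interior is transverse to $R$, then $P$ is unknotted and $sl(P)=-1$.
\end{propn}

\begin{proof}
Orient $D$ so that $\partial D=P$. The form $d\lambda$ does not vanish on the interior of $D$, and its integral is the period of $P$, so it is positive there. Hence $\pi:TD\to\xi$ is an orientation preserving isomorphism over the interior. Let $Y$ be a radial vector field on $D$. Then $\pi Y$ has exactly one zero, which is interior and has index $1$, so $\wind(\pi Y|_P)=1$. As $Y-\pi Y$ is tangent to $P$, the push-off of $P$ along $\pi Y$ has linking number $0$ with $P$. The push-off along $Z$ therefore has linking number $-1$.
\end{proof}

\subsection{Normalizing the orbit}
Let $\lambda$ and $P$ be as in Theorem~\ref{openbook}. The contact structure $\xi$ is tight~\cite{bennequin}. By Eliashberg~\cite{eliashberg}, two transverse unknots in $(S^3,\xi)$ with the same self-linking number are transversely isotopic, and a transverse isotopy extends to an ambient contact isotopy \cite[Theorem~2.6.12]{geiges}. After pulling back $\lambda$, which only changes $f$, we may assume
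\begin{equation}\label{hopf}
 P=\{(e^{i\varphi},0):\varphi\in\R\}.
\end{equation}
These assumptions on $\lambda$ and $P$ are in force for the rest of the paper.

Put $\vartheta=\arg z_2$. A loop $c$ in $S^3\setminus P$ has linking number $\frac1{2\pi}\int_cd\vartheta$ with $P$. Along $P$ we have $\xi=0\times\C$ and $Z=(0,e^{-i\varphi})$. So a non-vanishing section $e=(0,\zeta)$ of $\xi|_P$ satisfies
\begin{equation}\label{frames}
 \wind(e)=\deg\zeta+1 .
\end{equation}

\subsection{Proofs of Theorems~\ref{thmA} and~\ref{openbook}}

\begin{defn}
A \emph{transverse plane} is a smooth map $u:\C\to S^3\setminus P$ such that $u^*d\lambda>0$ everywhere and the loops $t\mapsto u(\rho e^{2\pi it})$ converge uniformly, as $\rho\to\infty$, to a positive simple parametrization of $P$.
\end{defn}

Such a map is a proper immersion into $S^3\setminus P$, and the flow crosses it positively. It may have self-intersections.

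\begin{theorem}\label{planes}
Every point of $S^3\setminus P$ lies on a transverse plane.
\end{theorem}

\begin{theorem}\label{averaging}
If $\mu_{CZ}(P)\geq3$ and every point of $S^3\setminus P$ lies on a transverse plane, then the conclusion of Theorem~\ref{openbook} holds.
\end{theorem}

These two statements give Theorem~\ref{openbook}. Together with Proposition~\ref{necessity} they give Theorem~\ref{thmA}.

To prove Theorem~\ref{planes} we make the line $\{z_2=0\}$ part of one fiber $L$ of Gromov's fibration, stretch the neck along $S^3$, and follow the fiber through a given point in the middle of the neck. If the outer part of its limit is the outer part of $L$, a winding count shows that the rest is a transverse plane (Lemma~\ref{limits}). The difficulty is that the limit might enter the neck along other orbits. We show that this cannot happen close to $L$ (Lemma~\ref{gap}). The intermediate value theorem then shows that it cannot happen at all.

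\section{Basic definitions and facts}\label{facts}

\subsection{Gromov's fibration}
Let $o$ be the origin of $\C^2$. We identify $\R\times S^3$ with $\C^2\setminus\{o\}$ by $(a,x)\mapsto\sqrt{e^af(x)}\,x$. Then $\omega_0=d(e^a\lambda)$, translations in $a$ are dilations of $\C^2$, and $\R\times P=\{z_2=0\}\setminus\{o\}$. The formulas $\jtil\partial_a=R$ and $\jtil|_\xi=i$ define a translation invariant, $\omega_0$-compatible almost complex structure, for which $\R\times P$ is complex. Let $W=\{a\leq0\}\cup\{o\}$.

Let $\CC=\C\cup\{\infty\}$ and $X=\CC\times\CC$. Put $\omega=\sigma\oplus\sigma$, where the area form $\sigma$ on $\CC$ is standard on a disk so large that $\omega=\omega_0$ near $W\cup\{a\leq1\}$. Consider the symplectic spheres
\[
 L=\CC\times\{0\},\qquad L'=\CC\times\{\infty\},\qquad E=\{\infty\}\times\CC ,
\]
and the class $A=[L]=[L']$. The two factors have equal area, so
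\begin{equation}\label{periods}
 \omega(H_2(X;\Z))=\omega(A)\,\Z .
\end{equation}

Choose an $\omega$-compatible $J_0$ on $X$ that equals $\jtil$ on $[-1,1]\times S^3$, equals the product complex structure near $L'\cup E$, and makes $L$ complex. This is possible because $L$ is symplectic and is already complex where $J_0$ is prescribed. For $n\geq1$ define $J_n$ to be
\begin{itemize}
\item $J_0$ on $X\setminus W$,
\item $\jtil$ on $[-n,0]\times S^3$,
\item the image of $J_0|_W$ under the dilation $a\mapsto a-n$ on the rest of $W$.
\end{itemize}
Thus $(X,J_n)$ is $(X,J_0)$ with a neck of length $n$ inserted along $\partial W$. Each $J_n$ is $\omega$-compatible and makes $L$, $L'$ and $E$ complex. On $X\setminus\{o\}$ the $J_n$ converge to the structure $J_\infty$ that equals $J_0$ outside $W$ and $\jtil$ on the negative end $W\setminus\{o\}$.

\begin{theorem}[Gromov \cite{gromov}, see {\cite[Section~9.4]{MS}}]
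For every $\omega$-compatible $J$ on $X$, the $J$-holomorphic spheres in class $A$ are embedded and are the fibers of a smooth fibration of $X$.
\end{theorem}

We call these spheres the \emph{leaves} of $J$. Both $L$ and $L'$ are leaves of every $J_n$.

We use positivity of intersections in the following form \cite[Section~2.6]{MS}. If a connected holomorphic curve is not contained in a given properly embedded complex curve, then their intersections are isolated and count positively. In particular they persist under small perturbations.

Since $A\cdot E=1$, each leaf $C$ of $J_n$ meets $E$ transversely at a single point $(\infty,w(C))$. Let $w_n(p)$ be the value of $w$ on the leaf through $p$. Then $w_n:X\to\CC$ is continuous, $w_n^{-1}(0)=L$ and $w_n^{-1}(\infty)=L'$.

\subsection{Punctured curves}
By a \emph{curve} in $(\R\times S^3,\jtil)$ or $(X\setminus\{o\},J_\infty)$ we mean a non-constant holomorphic map of finite Hofer energy, defined on a sphere with finitely many non-removable punctures. Write it as $\util=(a,u)$ near a puncture. There $a\to+\infty$ or $a\to-\infty$, according to the sign of the puncture. In suitable cylindrical coordinates $(s,t)$, the loops $u(s,\cdot)$ converge to a periodic orbit. By Stokes' theorem every curve in $\R\times S^3$ has a positive puncture.

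\begin{theorem}[Hofer, Wysocki and Zehnder \cite{props1,props2}]\label{asymptotics}
Suppose that $\util$ is asymptotic to the orbit $\gamma$ at a puncture $z$, and that it is not contained in $\R\times\gamma$ near $z$. Then the normal displacement of $u(s,\cdot)$ from $\gamma$, rescaled by a positive function of $s$, converges uniformly to a non-vanishing section $e$ of $\xi$ along $\gamma$. Put $\wind(z)=\wind(e)$.
\begin{enumerate}
\item If $z$ is negative, then $\wind(z)\geq\mu_{CZ}(\gamma)/2$.
\item Let $\util=(a,u)$ be a curve in $\R\times S^3$, not contained in the cylinder over an orbit, with one positive puncture $q_0$ and negative punctures $q_1,\dots,q_k$. Then $\pi\circ du$ has finitely many zeros, all of positive multiplicity, and $u^*d\lambda>0$ away from them. The sum of their multiplicities is
\[
 \wind(q_0)-\sum_{l=1}^k\wind(q_l)+k-1 .
\]
\end{enumerate}
\end{theorem}

A curve $v$ in $X\setminus\{o\}$ has only negative punctures. Sending them to $o$ gives a continuous sphere in $X$, with a class $[v]$. The integrals of $e^a\lambda$ over small loops around the punctures tend to $0$, so
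\begin{equation}\label{area}
 \omega([v])=\int v^*\omega>0 .
\end{equation}
We call $v$ a \emph{punctured leaf} if $[v]=A$ and $v$ has at least one puncture. Like a leaf, it meets $E$ at a single point $(\infty,w(v))$. An example is $L\setminus\{o\}$, a plane with one negative puncture asymptotic to $P$.

\subsection{Holomorphic buildings}
We shall take limits of sequences $C_j$ of two types.
\begin{itemize}
\item[(I)] $C_j$ is a leaf of $J_{n_j}$ with one marked point $p_j$, where $n_j\to\infty$ and $p_j\to o$.
\item[(II)] $C_j$ is a punctured leaf.
\end{itemize}
By Stokes' theorem, the Hofer energy of $C_j$ and the total period of its asymptotic orbits are bounded in terms of $\omega(A)$. As $\lambda$ is non-degenerate, only finitely many collections of asymptotic orbits occur in type~(II). The SFT compactness theorem \cite[Theorems~10.2 and~10.3]{sftcomp}, see also~\cite{CM}, then reads as follows.

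\begin{theorem}\label{sft}
A sequence of type \textup{(I)} or \textup{(II)} has a subsequence converging to a connected stable holomorphic building of genus zero. The building has a top level in $X\setminus\{o\}$, followed by finitely many \emph{neck levels} in $\R\times S^3$, possibly none. In type \textup{(I)} these are followed by a possibly empty bottom level in the completion of $(W,J_0)$. Moreover:
\begin{enumerate}
\item The negative punctures of each level are matched bijectively with the positive punctures of the next, with the same asymptotic orbits. In type \textup{(II)}, the negative orbits of the lowest level are those of $C_j$.
\item Away from the nodes, each component is a $C^\infty_{loc}$-limit of reparametrized pieces of $C_j$, translated in the $a$-direction. The marked points converge in the same sense. There is no translation for the top level, and the translation is by $n_j$ for the bottom level.
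\item The classes of the top level components add up to $A$.
\end{enumerate}
\end{theorem}

Stability requires each constant component to carry at least three nodes or marked points. The genus is zero and there is at most one marked point. So a maximal tree of constant components must be attached to two different non-constant components of its level. Therefore \emph{a level with exactly one non-constant component consists of that curve alone, without nodes}.

\section{Compactness}\label{compactness}

The angle $\vartheta=\arg z_2$ is defined on $X\setminus(L\cup L')$, and it is invariant under translations in $a$.

\begin{defn}
A leaf or a curve is \emph{unlinked} if it misses $L\cup L'$ and $\vartheta$ has a continuous real-valued branch on its domain.
\end{defn}

Every leaf of $J_n$ other than $L$ and $L'$ is unlinked, since it is disjoint from both and simply connected.

\begin{lemma}\label{winding}
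\hfill
\begin{enumerate}
\item An unlinked curve has no negative puncture asymptotic to $P$.
\item Let $\util=(a,u)$ be an unlinked curve in $\R\times S^3$ with exactly one positive puncture, asymptotic to $P$. Then $\util$ has no negative punctures and $u$ is a transverse plane.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider a puncture $z$ of an unlinked curve that is asymptotic to $P$, and let $e=(0,\zeta)$ be the section given by Theorem~\ref{asymptotics}. The degree of $\zeta$ is the degree of the loop $z_2\circ u(s,\cdot)$ for $|s|$ large, which is $0$. Hence $\wind(z)=1$ by~\eqref{frames}.

On the other hand, dynamical convexity and Theorem~\ref{asymptotics}(1) give $\wind\geq2$ at every negative puncture where that theorem applies. This proves~(1).

In (2) the curve is not contained in an orbit cylinder, since that cylinder would be $\R\times P$. If there are $k$ negative punctures, Theorem~\ref{asymptotics}(2) bounds the number of zeros of $\pi\circ du$ by
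\[
 1-2k+k-1=-k .
\]
So $k=0$ and there are no zeros.
\end{proof}

\begin{lemma}\label{limits}
Let $C_j$ be a sequence of type \textup{(I)} or \textup{(II)} converging to a building, with every $C_j$ unlinked. Then the top level is a single punctured leaf $v$, and $w(v)=\lim w(C_j)$. Moreover:
\begin{enumerate}
\item If $w(v)\neq0$, then $v$ is unlinked.
\item If $w(v)=0$, then $v$ is $L\setminus\{o\}$. Each neck level is then either the trivial cylinder over $P$ or a plane that projects to a transverse plane.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{periods} and \eqref{area}, each non-constant top component has area at least $\omega(A)$. Their classes add up to $A$. So the top level is a single curve $v$, of class $A$.

The building has a negative end in type (II). In type (I) its marked point lies below the top level, because $p_j\to o$. In either case connectedness shows that $v$ has a puncture, so $v$ is a punctured leaf. Its intersection with $E$ persists, which gives $w(C_j)\to w(v)$.

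We claim that a curve which forms the whole top level, or a whole neck level, \emph{is either contained in $L$ or unlinked}. It is not contained in $L'$, since it has a puncture. Suppose it is not contained in $L$. Any intersection with $L\cup L'$ would then persist and give an intersection of $C_j$ with $L\cup L'$, so there is none. Each loop on the curve is a limit of translated loops on $C_j$, so $d\vartheta$ has integral zero over it. This proves the claim.

A punctured leaf contained in $L$ has $w=0$, and an unlinked one has $w\neq0$. This gives (1). It also shows that if $w(v)=0$, then $v$ maps properly and holomorphically to $L\setminus\{o\}$. The degree is one because $[v]=A$, so $v$ is a biholomorphism onto $L\setminus\{o\}$. In particular it has exactly one puncture, asymptotic to $P$.

Now we descend through the neck levels. Suppose the level above a given one has exactly one negative puncture, asymptotic to $P$. Every curve in $\R\times S^3$ has a positive puncture, so the given level is a single curve. If this curve lies in $\R\times P$, it covers that cylinder with degree one. It is then the trivial cylinder, and we pass to the next level. Otherwise it is unlinked, by the claim. By Lemma~\ref{winding}(2) it is then a plane projecting to a transverse plane, and no further level follows.
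\end{proof}

\section{Existence of transverse planes}\label{existence}

We first show that $L\setminus\{o\}$ is isolated from the unlinked punctured leaves.

\begin{lemma}\label{gap}
There is $\delta>0$ such that $|w(v)|\geq\delta$ for every unlinked punctured leaf~$v$.
\end{lemma}

\begin{proof}
Otherwise there are unlinked punctured leaves $v_j$ with $w(v_j)\to0$. A subsequence converges to a building, to which Lemma~\ref{limits}(2) applies. The lowest level has the same negative orbits as $v_j$, and there is at least one. So this level is not a plane in the neck, and it must be $L\setminus\{o\}$ or the trivial cylinder over $P$. Thus $v_j$ has a negative puncture asymptotic to $P$, contradicting Lemma~\ref{winding}(1).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{planes}]
Fix $x\in S^3\setminus P$ and put $p_n=(-n/2,x)$. This point lies in the middle of the neck of $J_n$, and $p_n\to o$ in $X$.

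\medskip
\noindent\textbf{STEP 1:} $w_n(p_n)\to0$.

Suppose not. Then there is $0<\epsilon<\delta$ such that $|w_n(p_n)|\geq\epsilon$ for infinitely many $n$. Since $o\in L$, we have $w_n(o)=0$. For these $n$, the straight segment from $o$ to $p_n$ therefore contains a point $q_n$ with $|w_n(q_n)|=\epsilon$.

Clearly $q_n\to o$. The leaves of $J_n$ through $q_n$, marked at $q_n$, are unlinked and form a sequence of type (I). By Theorem~\ref{sft} and Lemma~\ref{limits}(1), the top level of a limit is an unlinked punctured leaf $v$ with $|w(v)|=\epsilon<\delta$. This contradicts Lemma~\ref{gap}.

\medskip
\noindent\textbf{STEP 2:} There is a transverse plane through $x$.

Let $C_n$ be the leaf of $J_n$ through $p_n$, marked at $p_n$. It is unlinked because $p_n\notin L\cup L'$. Pass to a limit building. By STEP 1, Lemma~\ref{limits}(2) applies to it.

The points $p_n$ have no limit in $X\setminus\{o\}$, and their translates $(n/2,x)$ have no limit in the completion of $W$. So the marked point of the building lies on a neck level. Its image lies in $\R\times\{x\}$, since translations do not change the $S^3$-coordinate. As $x\notin P$, this level is not the trivial cylinder over $P$. Hence it projects to a transverse plane through $x$.
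\end{proof}

\section{Open book decompositions}\label{books}

In this section we prove Theorem~\ref{averaging}. No holomorphic curves are involved.

\subsection{Blowing up the orbit}
Consider the compact solid torus
\[
 N=\{(z_1,r)\in\C\times[0,\infty):|z_1|^2+r^2=1\}\times\R/2\pi\Z
\]
and the map $\beta:N\to S^3$ given by $\beta(z_1,r,\vartheta)=(z_1,re^{i\vartheta})$. It identifies the interior of $N$ with $S^3\setminus P$. Over each $p\in P$ there is a circle $\beta^{-1}(p)\subset\partial N$.

Use coordinates $(\arg z_1,z_2)$ near $P$. Since $P$ is an orbit, the flow satisfies $\dot z_2=Bz_2$ for some smooth function $B$ with values in the real $2\times2$ matrices. Hence
\[
 \dot r=r\,\langle Be^{i\vartheta},e^{i\vartheta}\rangle,\qquad
 \dot\vartheta=\langle Be^{i\vartheta},ie^{i\vartheta}\rangle .
\]
So $R$ extends to a smooth vector field on $N$ tangent to $\partial N$. We keep the notation $R$ and $\phi^t$ for the extension and its flow. On $\partial N$ this flow is the action of the linearized Reeb flow on the rays of $\xi|_P=0\times\C$. In particular it maps the circles $\beta^{-1}(p)$ to one another by orientation preserving diffeomorphisms. The function $h=d\vartheta(R)$ is smooth on $N$.

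\subsection{Positive winding}

\begin{lemma}\label{measures}
Every ergodic invariant probability measure $m$ on $N$ satisfies $\int h\,dm>0$.
\end{lemma}

\begin{proof}
By ergodicity $m(\partial N)$ is $1$ or $0$.

Suppose first that $m(\partial N)=1$, and let $T$ be the period of $P$. The inequality $\mu_{CZ}(P)\geq3$ means that in time $T$ the linearized flow turns every non-zero vector of $\xi|_P$ by more than $2\pi$ relative to $Z$. This is the geometric description of the index; see~\cite{fols} or \cite[Section~2.1]{systems}. In the same time $Z=(0,e^{-i\varphi})$ turns by $-2\pi$. Hence $\int_0^Th\circ\phi^t\,dt>0$ on $\partial N$, and integration against $m$ gives the claim.

Now suppose that $m(\partial N)=0$. Choose a point $x\in S^3\setminus P$ in the support of $m$, and a transverse plane $u$ through $x$. There are a small open disk $\Delta\subset\C$ and $\epsilon>0$ such that $(t,z)\mapsto\phi^t(u(z))$ maps $(-\epsilon,\epsilon)\times\Delta$ diffeomorphically onto a neighborhood $U$ of $x$. Then $m(U)>0$.

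Choose a recurrent point $y\in S^3\setminus P$ at which the time averages of $h$ and of the indicator function $1_U$ converge to their $m$-integrals. The trajectory of $y$ meets the proper transverse immersion $u$ at a discrete set of times. So, after moving $y$ along its trajectory, we may assume that $y$ is not in the closed set $u(\C)\cup P$. Take $t_j\to\infty$ with $\phi^{t_j}(y)\to y$. Close the arc $\phi^{[0,t_j]}(y)$ to a loop $c_j$ by a short path that misses $u(\C)\cup P$.

The map $u$ extends continuously to a disk with boundary $P$. Its algebraic intersection number with $c_j$ is therefore the linking number $\frac1{2\pi}\int_{c_j}d\vartheta$. All these intersections are positive. Each complete passage of the trajectory through $U$ takes time $2\epsilon$ and contributes at least one of them. Consequently
\[
 \frac1{2\pi}\int_0^{t_j}h(\phi^t(y))\,dt\ \geq\ \frac1{2\epsilon}\int_0^{t_j}1_U(\phi^t(y))\,dt-O(1).
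\]
Dividing by $t_j$ and letting $j\to\infty$ gives $\int h\,dm\geq\pi\,m(U)/\epsilon>0$.
\end{proof}

\subsection{Proof of Theorem~\ref{averaging}}
We proceed in three steps.

\medskip
\noindent\textbf{STEP 1:} There is $\tau>0$ such that $\int_0^\tau h\circ\phi^t\,dt>0$ everywhere on $N$.

Otherwise there are trajectory segments of lengths tending to infinity on which the average of $h$ is at most $0$. A weak limit of their normalized time measures is an invariant probability measure on the compact space $N$, and it gives $h$ a non-positive integral. Some ergodic component then does the same, contradicting Lemma~\ref{measures}.

\medskip
\noindent\textbf{STEP 2:} Construction of the fibration.

We average the angle $\vartheta$ along the flow. Define $\Theta:N\to\R/2\pi\Z$ by
\[
 \Theta(y)=\vartheta(y)+\frac1\tau\int_0^\tau\!\!\int_0^th(\phi^s(y))\,ds\,dt,
 \qquad\text{so that}\qquad
 d\Theta=\frac1\tau\int_0^\tau(\phi^t)^*d\vartheta\,dt .
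\]
By STEP 1 and compactness, $d\Theta(R)\geq c$ on $N$ for some $c>0$. On $\partial N$ we also have $d\Theta(\partial_\vartheta)>0$, because $\phi^t$ preserves the family of oriented circles $\beta^{-1}(p)$. Thus $\Theta$ and $\Theta|_{\partial N}$ are submersions, and $\Theta$ is a smooth fibration by Ehresmann's theorem.

\medskip
\noindent\textbf{STEP 3:} Each fiber $F$ projects to a disk-like global surface of section bounded by~$P$.

The map $\Theta$ is homotopic to $\vartheta$, so it induces an isomorphism of fundamental groups. By the homotopy exact sequence, the compact surface $F$ is connected and simply connected. Its boundary is non-empty, so it is a disk.

On each circle $\beta^{-1}(p)$ the map $\Theta$ is a local diffeomorphism of degree one. So $F$ meets this circle exactly once, and $\partial_\vartheta$ is not tangent to $F$ there. Along $\partial N$ the kernel of $d\beta$ is spanned by $\partial_\vartheta$. It follows that $\beta|_F$ is an injective immersion, and $\beta(F)$ is a smoothly embedded disk with boundary $P$.

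Finally, $d\Theta(R)\geq c$ shows that $R$ is transverse to the interior of $\beta(F)$. It also shows that every trajectory in $S^3\setminus P$ meets $\beta(F)$ in each closed time interval of length $2\pi/c$. The restriction of $\Theta$ to $S^3\setminus P$ is the required fibration. \qed

\end{document}
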